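# A short proof of well-posedness for conservation laws driven by Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Karlsen and Majee proved existence and uniqueness of entropy solutions for multidimensional scalar conservation laws with multiplicative jump noise. We give a short proof of their full theorem, including uniqueness among measure-valued solutions. The main observation is that an entropy inequality, although assumed only for deterministic test functions, can be tested against any nonnegative Itô process. This removes the doubling of the time variable and all anticipating stochastic integrals. One comparison with a lattice approximation then gives both existence and uniqueness.

## 1. Introduction

### The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions. Let $N$ be an $(\mathcal F_t)$-Poisson random measure on $(\mathbb R\setminus\{0\})\times(0,\infty)$ with intensity $m(dz)\,dt$, and let $\tilde N$ be the compensated measure. We consider

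$$
du+\operatorname{div}F(u)\,dt=\int\eta(x,u,z)\,\tilde N(dz,dt),\qquad x\in\mathbb R^d,\qquad u(0)=u_0 .
$$

Put $w(z)=|z|\wedge1$. The assumptions on $F$, $m$ and the measurable function $\eta$ are those of [BKM].

- **(A1)** $F\in C^2(\mathbb R;\mathbb R^d)$, and $F,F',F''$ have polynomial growth.
- **(A2)** $|\eta(x,a,z)-\eta(y,b,z)|\le(\lambda|a-b|+K|x-y|)\,w(z)$, with $0\le\lambda<1$.
- **(A3)** $\int w^2\,dm<\infty$.
- **(A4)** $|\eta(x,a,z)|\le g(x)(1+|a|)\,w(z)$, with $g\in L^2(\mathbb R^d)\cap L^\infty(\mathbb R^d)$.

A *datum* is an $\mathcal F_0$-measurable $u_0$ with $E\|u_0\|_p^p<\infty$ for all $p\in[2,\infty)$. A *test function* is a nonnegative $\psi\in C_c^{1,2}([0,\infty)\times\mathbb R^d)$. An *entropy* is a nonnegative convex $\beta\in C^2(\mathbb R)$ with $\beta'$ bounded. Its flux is $\zeta(r)=\int_0^r\beta'F'$. We write

$$
D_\beta(r,j)=\beta(r+j)-\beta(r),\qquad R_\beta(r,j)=D_\beta(r,j)-j\beta'(r),\qquad \langle f\rangle=\int_{\mathbb R^d}\int_0^1 f\,d\alpha\,dx .
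$$

**Definition.** A *generalized entropy solution* with datum $u_0$ is a predictable $L^2(\mathbb R^d\times(0,1))$-valued process $v(t,x,\alpha)$ with two properties. First,

$$
\sup_{t\le T}E\|v(t)\|_p^p<\infty\qquad\text{for all }T<\infty,\ 2\le p<\infty. \tag{1}
$$

Second, for each entropy $\beta$ and test function $\psi$, almost surely,

$$
\begin{aligned}
0\le\langle\beta(u_0)\psi(0)\rangle&+\int_0^\infty\Big\langle\beta(v)\,\partial_t\psi+\zeta(v)\cdot\nabla\psi+\psi\int R_\beta(v,\eta)\,dm\Big\rangle\,dt\\
&+\int_0^\infty\!\!\int\langle\psi\,D_\beta(v,\eta)\rangle\,\tilde N(dz,dt),
\end{aligned}\tag{2}
$$

where $\eta=\eta(x,v,z)$. If $v$ does not depend on $\alpha$, it is an *entropy solution*.

In [BKM] the time integrals stop at a finite time $T$. This is equivalent: multiply $\psi$ by nonincreasing time cutoffs that increase to $1_{[0,T)}$, and use $\beta\ge0$.

**Theorem.** *Assume (A1)–(A4), and let $u_0$ be a datum.*

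*(a) There is an entropy solution $u$ with datum $u_0$.*

*(b) Every generalized entropy solution with datum $u_0$ equals $u$ for almost every $(\omega,t,x,\alpha)$.*

*(c) If $v$ is the entropy solution with datum $v_0$, then $E\|v(t)-u(t)\|_1\le E\|v_0-u_0\|_1$ for almost every $t$.*

Parts (a) and (b) contain the existence and uniqueness theorems of [BKM].

### Previous proofs

The difficulty is the interaction between the noise terms of two solutions. Kružkov's doubling of variables [Kr] compares them at different times, which produces anticipating integrands.

For Gaussian noise, several ways around this are known.

- Feng and Nualart [FN] add a "strong entropy" condition.
- Debussche and Vovelle [DV] use a kinetic formulation, with defect measures and one-sided time limits of the kinetic functions. They can then apply Itô's product rule.
- Bauzet, Vallet and Wittbold [BVW] double time and compare a measure-valued solution with a viscous approximation. Bauzet, Castel and Charrier [BCC] use a finite volume approximation instead.
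- Karlsen and Storrøsten [KS] simplify [BVW] by allowing Malliavin differentiable Kružkov constants in the entropy condition.
- For porous media equations, Dareiotis, Gerencsér and Gess [DGG] propagate a strong entropy property and obtain existence by a Cauchy argument.

For jump noise, [BKM] follows [BVW]. It constructs classical solutions of a parabolic SPDE and extracts a Young measure limit. It controls the anticipating terms by iterated Burkholder–Davis–Gundy inequalities and Sobolev embedding. The later extensions [BMV, BhKV] also use viscosity, Young measures and time doubling. I know of no simpler earlier route to the theorem above. Convergence of monotone schemes with jump noise is studied in [KMV, M].

### What is new

The contribution is the proof. Its new ingredient is Lemma 1, which replaces the entire analysis of anticipating terms and applies directly to (2).

| Task | In [BKM] | Here |
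|---|---|---|
| Approximation | Parabolic SPDE, with regularity theory and gradient bounds | Lipschitz SDE in $\ell^2$ |
| Noise interaction | Time doubling, with uniform estimates of parametrized stochastic integrals | Lemma 1 |
| Existence | Young measure compactness, then reduction | A Cauchy sequence |

We use no kinetic formulation, Malliavin calculus, compactness theorem, or result about deterministic conservation laws. Section 6 shows that the condition $\lambda<1$ can also be dropped from (a) and (b).

Several ideas are borrowed. Spatial doubling is Kružkov's, and comparison with an approximation goes back to Kuznetsov [Ku]. The scheme is a truncated Engquist–Osher scheme [EO]; compare [KMV]. Multiplication by a mollifier in the Kružkov constant appears in [BVW, BKM] and resembles the usual proof of the Itô–Wentzell formula. The pointwise estimate in Step 3 of Lemma 3 is essentially that of [BKM]. The Cauchy argument is in the spirit of [DGG].

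### Standard facts

A real *Itô process with coefficients $(b,G)$* is a càdlàg process

$$
Y_t=Y_0+\int_0^tb\,ds+\int_0^t\!\!\int G\,\tilde N(dz,ds),
$$

where $Y_0\in L^2(\mathcal F_0)$, the coefficients are predictable, and $E\int_0^T(b^2+\int G^2dm)\,dt<\infty$ for all $T$. We use three textbook facts; see [A, PZ].

- **Itô's formula.** If $f\in C^2$ and $f''$ is bounded, then
$$df(Y)=\Big(f'(Y)b+\int R_f(Y,G)\,dm\Big)dt+\int D_f(Y_{t-},G)\,\tilde N(dz,dt).$$
- **Product rule.** If $Z$ is an Itô process with coefficients $(a,H)$, then
$$E[Y_TZ_T]=E[Y_0Z_0]+E\int_0^T\Big(aY+bZ+\int GH\,dm\Big)dt.\tag{3}$$
This includes the Itô isometry.
- **Picard iteration.** Consider $dU=A(U)\,dt+\int S(U_{t-},z)\,\tilde N(dz,dt)$ in a separable Hilbert space $\mathcal H$. Suppose that $A:\mathcal H\to\mathcal H$ and $S:\mathcal H\to L^2(m;\mathcal H)$ are Lipschitz and that $U_0\in L^2(\mathcal F_0;\mathcal H)$. Then there is a unique adapted càdlàg solution, and $\sup_{t\le T}E\|U_t\|^2<\infty$ for all $T$.

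## 2. Itô processes as test functions

The hypothesis of the next lemma is the weak form of "$dX\le dZ$". The conclusion is the corresponding product inequality. No time regularity of $X$ is needed.

**Lemma 1.** *Let $Z$ and $Y\ge0$ be Itô processes with coefficients $(a,H)$ and $(b,G)$. Let $X$ be predictable, with $E\int_0^TX^2dt<\infty$. Suppose that for each deterministic nonnegative $\gamma\in C^1[0,T]$, almost surely,*

$$
\gamma(0)Z_0+\int_0^T\gamma'X\,dt+\int_0^T\gamma\,dZ\ge0.
$$

*Then*

$$
E[Y_0Z_0]+E\int_0^T\Big(aY+bX+\int GH\,dm\Big)dt\ge0. \tag{4}
$$

*Proof.* After integration by parts, the hypothesis reads

$$
\gamma(T)Z_T-\int_0^T\gamma'(t)\,(Z_t-X_t)\,dt\ge0. \tag{5}
$$

This contains no stochastic integral of $\gamma$, and for almost every $\omega$ its left side is continuous in $\gamma\in H^1(0,T)$. The nonnegative cone of $H^1(0,T)$ has a countable dense subset of $C^1$ functions. Hence, outside a single null set, (5) holds for all nonnegative $\gamma\in H^1(0,T)$.

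We may therefore insert the random function $\gamma(t)=\tau^{-1}\int_t^{t+\tau}Y_s\,ds$. Its derivative is $(Y_{t+\tau}-Y_t)/\tau$. The variable $Z_t-X_t$ is $\mathcal F_t$-measurable, so it is orthogonal to the martingale part of this increment. Taking expectations gives

$$
E\Big[Z_T\,\frac1\tau\int_T^{T+\tau}Y_s\,ds\Big]-E\int_0^T(Z_t-X_t)\,\frac1\tau\int_t^{t+\tau}b_s\,ds\,dt\ge0 .
$$

As $\tau\to0$, the two averages converge to $Y_T$ in $L^2(\Omega)$ and to $b$ in $L^2(\Omega\times(0,T))$. Thus $E[Y_TZ_T]-E\int_0^Tb\,(Z-X)\,dt\ge0$. Now substitute (3). ∎

## 3. A lattice approximation

For $0<h\le1$, let $P_h$ denote averaging over the cubes $hi+[0,h)^d$, $i\in\mathbb Z^d$. Let $P_0$ be the identity. Put $\eta_h(\cdot,a,z)=P_h\eta(\cdot,a,z)$. Then (A4) holds for $\eta_h$ with $g_h=P_hg$, and for $h,\ell\in[0,1]$,

$$
|\eta_\ell(x,a,z)-\eta_h(y,b,z)|\le\big(\lambda|a-b|+K|x-y|+K\sqrt d\,(h+\ell)\big)\,w(z). \tag{6}
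$$

Let $e$ range over the $2d$ vectors $\pm e_1,\dots,\pm e_d$, and put $c_e^h(s)=\min\{(F'(s)\cdot e)^+,1/h\}$. Define

$$
A_hu(x)=\frac1h\sum_e\int_{u(x)}^{u(x-he)}c_e^h(s)\,ds,\qquad
L_h(s)\psi(x)=\sum_ec_e^h(s)\,\frac{\psi(x+he)-\psi(x)}h,
$$

and $L_0(s)\psi=F'(s)\cdot\nabla\psi$. We need two properties of these operators.

*Consistency.* We have $\sum_e(F'\cdot e)^+e=F'$, and $0\le c-\min\{c,1/h\}\le hc^2$ for $c\ge0$. Taylor's formula therefore gives

$$
|L_h(s)\psi-L_0(s)\psi|\le Ch\,(1+|F'(s)|^2)\,\|\psi\|_{C^2_x}. \tag{7}
$$

The left side vanishes at distance greater than $1$ from the support of $\psi$.

*Monotonicity.* For convex $\beta\in C^2$ and all real $a,b$, we have $\beta'(a)\int_a^bc_e^h\le\int_a^b\beta'c_e^h$. Take $a=u(x)$ and $b=u(x-he)$, multiply by a compactly supported $\psi\ge0$, integrate, and shift $x$. For $u\in P_hL^2$ this gives

$$
\int\psi\,\beta'(u)A_hu\,dx\le\int\!\!\int_0^{u(x)}\beta'(s)\,L_h(s)\psi(x)\,ds\,dx. \tag{8}
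$$

Let $u^h$ be the solution in $P_hL^2\cong\ell^2(\mathbb Z^d)$ of

$$
du^h=A_hu^h\,dt+\int\eta_h(\cdot,u^h(t-),z)\,\tilde N(dz,dt),\qquad u^h(0)=P_hu_0 .
$$

It exists by Picard iteration, since $c_e^h$ is bounded and (A2)–(A4) hold. Its value on each cube is a real Itô process. In integrands, and whenever predictability is required, we use its left-continuous version.

For $h\in[0,1]$, let $(2_h)$ denote inequality (2) with the replacements

$$
u_0\to P_hu_0,\qquad \eta\to\eta_h,\qquad \zeta(v)\cdot\nabla\psi\to\int_0^v\beta'(s)L_h(s)\psi\,ds .
$$

An *$h$-solution* is a predictable process satisfying (1), and satisfying $(2_h)$ for all test functions and all entropies with bounded $\beta''$. In particular, every generalized entropy solution is a $0$-solution.

**Lemma 2.** *The process $u^h$ satisfies (1) uniformly in $h$. It satisfies $(2_h)$ for every convex $\beta\in C^2$ with $\beta'$ and $\beta''$ bounded. In particular, it is an $h$-solution.*

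*Proof.* To obtain $(2_h)$, apply Itô's formula to $\beta(u^h)$ on each of the finitely many cubes that meet the support of $\psi$. Multiply by $\psi$, integrate by parts in time, integrate in $x$, and use (8).

For (1), write $u=u^h$ and fix $p\ge2$. For $n\ge1$, define $\beta_n$ by

$$
\beta_n(0)=\beta_n'(0)=0,\qquad \beta_n''(r)=(|r|\wedge n)^{p-2}.
$$

Then $r^2(|r|\wedge n)^{p-2}\le p(p-1)\beta_n(r)$, and $p(p-1)\beta_n(r)$ increases to $|r|^p$ as $n\to\infty$.

Since $|\beta_n'(r)|\le C_n|r|$ and $u\in L^2$, the proof of (8) applies with $\psi=1$. It gives $\int\beta_n'(u)A_hu\,dx\le0$. By Taylor's formula and (A4),

$$
R_{\beta_n}(u,\eta_h)\le Cg_h^2w^2(1+|u|)^2\big(1+(|u|\wedge n)\big)^{p-2}\le Cg_h^2w^2\,(1+\beta_n(u)),
$$

with $C$ independent of $n$ and $h$.

Apply Itô's formula to $\beta_n(u)$ on each cube. Take expectations, removing the local martingale by stopping and Fatou's lemma, and sum over the cubes. The drift terms are absolutely integrable because $\beta_n''$ is bounded. We obtain

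$$
E\int\beta_n(u(t))\,dx\le E\|u_0\|_p^p+Ct\,\|g\|_2^2+C\|g\|_\infty^2\int_0^tE\int\beta_n(u(s))\,dx\,ds .
$$

All terms are finite. Apply Gronwall's lemma and let $n\to\infty$. ∎

## 4. The comparison estimate

Let $\rho_\delta$ be a standard mollifier on $\mathbb R^d$, supported in the ball of radius $\delta$. Put

$$
Q(a,b)=\operatorname{sgn}(a-b)\,(F(a)-F(b)),\qquad \langle\!\langle f\rangle\!\rangle=\int_{\mathbb R^d}\langle f\rangle\,dy .
$$

Inside double brackets, $v$, $P_\ell v_0$ and $\psi$ are evaluated at $x$, while $u$ and $P_hu_0$ are evaluated at $y$. Also $\rho_\delta=\rho_\delta(x-y)$.

**Lemma 3.** *Let $0<h\le\delta\le1$ and $0\le\ell\le\delta$. Let $v$ be an $\ell$-solution with datum $v_0$, and let $u=u^h$. For every test function $\psi$,*

$$
\begin{aligned}
-E\int_0^\infty\big\langle\!\big\langle\rho_\delta\,\big(|v-u|\,\partial_t\psi&+Q(v,u)\cdot\nabla\psi\big)\big\rangle\!\big\rangle\,dt\\
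&\le E\big\langle\!\big\langle\rho_\delta\,\psi(0)\,|P_\ell v_0-P_hu_0|\big\rangle\!\big\rangle+C\sqrt\delta+C_\delta(h+\ell).
\end{aligned}
$$

*The constant $C$ depends only on $\psi$, the coefficients of the equation, and the bounds (1) for $u$ and $v$. The constant $C_\delta$ depends also on $\delta$.*

*Proof.* Put $\varepsilon=\delta^{3/2}$ and $\phi=\psi(t,x)\rho_\delta(x-y)$. Choose $T$ so that $\psi$ is supported in $\{t<T\}$. Let $\varsigma\le C/\varepsilon$ be a smooth even probability density supported in $[-\varepsilon/2,\varepsilon/2]$. Set

$$
\beta=|\cdot|*\varsigma,\qquad B=\beta*\varsigma .
$$

Then $B$ is even, and

$$
\big|B(r)-|r|\big|\le\varepsilon,\qquad |B'(r)-\operatorname{sgn}r|\le1_{|r|\le\varepsilon},\qquad 0\le B''(r)\le\frac C\varepsilon\,1_{|r|\le\varepsilon}. \tag{9}
$$

We abbreviate $r=v-u$, $\xi=\eta_\ell(x,v,z)$ and $\sigma=\eta_h(y,u,z)$.

**Step 1: the product inequality.** Fix $y\in\mathbb R^d$ and $k\in\mathbb R$. Write $(2_\ell)$ for $v$, with entropy $\beta(\cdot-k)$ and test function $\gamma(t)\phi(t,x,y)$. This is exactly the hypothesis of Lemma 1, with

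$$
\begin{gathered}
X=\langle\beta(v-k)\phi\rangle,\qquad Z_0=\langle\beta(P_\ell v_0-k)\phi(0)\rangle,\qquad H=\langle\phi\,D_\beta(v-k,\xi)\rangle,\\
a=\Big\langle\beta(v-k)\,\partial_t\phi+\int_0^v\beta'(s-k)L_\ell^x(s)\phi\,ds+\phi\int R_\beta(v-k,\xi)\,dm\Big\rangle .
\end{gathered}
$$

The superscript on $L$ indicates the variable on which it acts. Take $Y_t=\varsigma(u(t,y)-k)\ge0$. By Itô's formula, its coefficients are

$$
b=\varsigma'(u-k)\,A_hu+\int R_\varsigma(u-k,\sigma)\,dm,\qquad G=D_\varsigma(u-k,\sigma).
$$

The square integrability required in Lemma 1 follows from (1).

Integrate (4) over $k$ and $y$. Fubini's theorem applies for the following reasons. The factors $Y,b,G$ vanish unless $|k|\le C(1+|u|)$. The variables $(t,x,y)$ range over a compact set. There, each integrand is bounded by a polynomial in $|u|$, $|v|$, $|A_hu|$ or the initial values, multiplied by $w^2$ in the $dm$ terms.

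All the $k$-integrals are evaluated by the identity

$$
\int\beta(v-k)\,\varsigma(u-k)\,dk=B(v-u)
$$

and its derivatives. In particular, the three terms of (4) contribute the following to the coefficient of $\phi\,dm$:

$$
\begin{aligned}
aY:&\qquad B(r+\xi)-B(r)-\xi B'(r),\\
bX:&\qquad B(r-\sigma)-B(r)+\sigma B'(r),\\
GH:&\qquad B(r+\xi-\sigma)-B(r+\xi)-B(r-\sigma)+B(r).
\end{aligned}
$$

Their sum is $R_B(r,\xi-\sigma)$. Hence

$$
0\le E\langle\!\langle B(P_\ell v_0-P_hu_0)\,\phi(0)\rangle\!\rangle+E\int_0^T\Big\langle\!\Big\langle B(r)\,\partial_t\phi+\Phi+\phi\int R_B(r,\xi-\sigma)\,dm\Big\rangle\!\Big\rangle\,dt, \tag{10}
$$

where

$$
\Phi=\int_0^vB'(s-u)\,L_\ell^x(s)\phi\,ds+\phi\,B'(u-v)\,A_hu .
$$

**Step 2: the flux.** For fixed $(\omega,t,x,\alpha)$, apply (8) in the variable $y$ to the last term of $\Phi$, with the convex function $B(\cdot-v)$. Then use (7) and (1) to replace $L_\ell$ and $L_h$ by $L_0$. This shows that (10) remains true, up to an error $C_\delta(h+\ell)$, when $\Phi$ is replaced by

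$$
\nabla_x\phi\cdot\int_0^vB'(s-u)F'(s)\,ds+\nabla_y\phi\cdot\int_0^uB'(s-v)F'(s)\,ds .
$$

By (9), (A1) and (1), replacing $B'$ here by $\operatorname{sgn}$ costs at most $C\varepsilon/\delta$. Since $Q$ is symmetric, the expression becomes

$$
\nabla_x\phi\cdot\big(Q(v,u)-Q(0,u)\big)+\nabla_y\phi\cdot\big(Q(v,u)-Q(0,v)\big).
$$

The term containing $Q(0,u)$ integrates to zero in $x$. The term containing $Q(0,v)$ integrates to zero in $y$. What remains is

$$
Q(v,u)\cdot(\nabla_x+\nabla_y)\phi=\rho_\delta\,Q(v,u)\cdot\nabla\psi .
$$

**Step 3: the jumps.** Put $j=\xi-\sigma$. On the support of $\phi$, (6) gives $|j|\le(\lambda|r|+C\delta)\,w$. If $R_B(r,j)\ne0$, the segment from $r$ to $r+j$ meets $[-\varepsilon,\varepsilon]$. In that case

$$
|r|\le\varepsilon+|j|\le\lambda w|r|+C\delta .
$$

Since $\lambda w\le\lambda<1$, it follows that $|r|\le C\delta$, and so $|j|\le C\delta w$. In every case, therefore,

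$$
R_B(r,j)\le Cw^2\delta^2/\varepsilon .
$$

By (A3), the jump term in (10) is at most $C\delta^2/\varepsilon$.

Finally, replacing $B$ by $|\cdot|$ in the two remaining terms of (10) costs $C\varepsilon$. The lemma follows because $\varepsilon+\varepsilon/\delta+\delta^2/\varepsilon\le3\sqrt\delta$. ∎

**Proposition 4.** *Let $h_n>0$ and $\ell_n\ge0$ tend to zero. Let $v_n$ be $\ell_n$-solutions with datum $v_0$ that satisfy (1) uniformly in $n$. Then, for every ball $U\subset\mathbb R^d$ and every nonincreasing $\gamma\in C_c^1([0,\infty))$,*

$$
\limsup_{n\to\infty}E\int_0^\infty|\gamma'(t)|\int_U\int_0^1|v_n(t,x,\alpha)-u^{h_n}(t,x)|\,d\alpha\,dx\,dt\le\gamma(0)\,E\|v_0-u_0\|_1. \tag{11}
$$

*Proof.* The bounds (1) do not make the linear part of the flux integrable, so we use a cutoff that moves with velocity $F'(0)$. Let $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ equal $1$ near the origin, and take

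$$
\psi(t,x)=\gamma(t)\,\chi\Big(\frac{x-tF'(0)}M\Big).
$$

For large $M$, the second factor equals $1$ on $\operatorname{supp}\gamma\times U$. Hence

$$
-|v-u|\,\partial_t\psi-Q(v,u)\cdot\nabla\psi\ \ge\ |\gamma'|\,1_U(x)\,|v-u|-\big(Q(v,u)-F'(0)|v-u|\big)\cdot\nabla\psi .
$$

By Taylor's formula and (A1), there is $p\ge2$ such that

$$
\big|Q(v,u)-F'(0)|v-u|\big|\le C\,(v^2+|v|^p+u^2+|u|^p).
$$

Also $|\nabla\psi|\le C\gamma/M$. By (1), the term containing $\nabla\psi$ on the right therefore contributes at most $C/M$ in Lemma 3, with $C$ independent of $M$, $\delta$ and $n$.

Define

$$
d_\delta(v,u)=E\int_0^\infty|\gamma'|\,\big\langle\!\big\langle1_U(x)\,\rho_\delta\,|v-u|\big\rangle\!\big\rangle\,dt .
$$

In Lemma 3, let $n\to\infty$, then $\delta\to0$, then $M\to\infty$. For the initial term, use that $P_h\to I$ strongly and that translations are continuous in $L^2(\Omega\times\mathbb R^d)$. We get

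$$
\limsup_{\delta\to0}\,\limsup_{n\to\infty}\,d_\delta(v_n,u^{h_n})\le\gamma(0)\,E\|v_0-u_0\|_1 .
$$

By Lemma 2, the same estimate applies to $d_\delta(u^{h_n},u^{h_n})$, with right side zero. Finally,

$$
|v_n(x)-u^{h_n}(x)|\le|v_n(x)-u^{h_n}(y)|+|u^{h_n}(x)-u^{h_n}(y)| .
$$

So, for every $\delta$, the expectation on the left of (11) is at most $d_\delta(v_n,u^{h_n})+d_\delta(u^{h_n},u^{h_n})$. ∎

## 5. Proof of the theorem

**Convergence.** Apply Proposition 4 with $v_n=u^{\ell_n}$, for arbitrary positive sequences $h_n,\ell_n\to0$. It shows that $u^h$ is Cauchy in $L^1(\Omega\times(0,T)\times U)$ as $h\to0$, for all $T$ and $U$. By Lemma 2 and interpolation, $u^h$ converges to a predictable limit $u$ in $L^p(\Omega\times(0,T)\times U)$ for every $p<\infty$.

By Fatou's lemma along an almost everywhere convergent subsequence, $u$ satisfies the bounds (1) outside a deterministic null set of times. Set $u(t)=0$ at those times, and $u(0)=u_0$. Then (1) holds.

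**Existence.** Fix a test function $\psi$ and a convex $\beta\in C^2$ with $\beta'$ and $\beta''$ bounded. We pass to the limit in $(2_h)$.

Let $S$ be the closed unit neighbourhood of $\operatorname{supp}\psi$ in $[0,\infty)\times\mathbb R^d$, and fix a large $p$. Along a subsequence, $u^h\to u$ almost everywhere on $\Omega\times S$, and $1+|u^h|\le W$ for some $W\in L^p(\Omega\times S)$. By (6), $\eta_h(x,u^h,z)\to\eta(x,u,z)$. By (A4),

$$
|R_\beta(u^h,\eta_h)|+|D_\beta(u^h,\eta_h)|^2\le CW^2w^2 .
$$

Dominated convergence and (7) show that the $dt$-integral in $(2_h)$ converges in $L^1(\Omega)$. Dominated convergence and the Itô isometry show that the stochastic integral converges in $L^2(\Omega)$. The initial term converges because $P_hu_0\to u_0$. Thus $u$ satisfies (2) for this $\beta$.

Now let $\beta$ be any entropy. Define $\beta_n$ by

$$
\beta_n''=\beta''\wedge n,\qquad \beta_n(0)=\beta(0),\qquad \beta_n'(0)=\beta'(0).
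$$

We have just proved (2) for $\beta_n$. Since $R_{\beta_n}\le R_\beta$, we may replace $R_{\beta_n}$ there by $R_\beta$. Since $\beta''$ is integrable, $\beta_n'\to\beta'$ uniformly, so all the other terms converge in $L^1(\Omega)$. This proves (a).

**Uniqueness and contraction.** Let $v$ be any generalized entropy solution with datum $v_0$. Apply Proposition 4 with $\ell_n=0$ and $v_n=v$, and then let $U$ increase to $\mathbb R^d$. This gives

$$
\int_0^\infty|\gamma'(t)|\;E\langle|v(t)-u(t)|\rangle\,dt\le E\|v_0-u_0\|_1\int_0^\infty|\gamma'(t)|\,dt .
$$

Here $|\gamma'|$ can be any nonnegative continuous function with compact support. Hence

$$
E\langle|v(t)-u(t)|\rangle\le E\|v_0-u_0\|_1\qquad\text{for almost every }t .
$$

This proves (c), and the case $v_0=u_0$ is (b). ∎

## 6. The condition λ < 1 is not needed for well-posedness

Suppose that (A2) holds with an arbitrary $\lambda<\infty$, and put $\Lambda=4\lambda^2\int w^2dm$. Then (a) and (b) still hold, and (c) holds with a factor $e^{\Lambda t}$ on the right.

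Indeed, $\lambda<1$ was used only in Step 3 of Lemma 3. That step is unchanged for those $z$ with $\lambda w(z)\le\frac12$. For all other $z$ we have $1<2\lambda w$, and since $|B'|\le1$,

$$
R_B(r,j)\le2|j|\le4\lambda\,(\lambda|r|+C\delta)\,w^2 .
$$

Thus Lemma 3 holds with $\partial_t\psi+\Lambda\psi$ in place of $\partial_t\psi$. Multiply the test function in Proposition 4 by $e^{-\Lambda t}$. This gives (11) with $e^{-\Lambda t}|\gamma'|$ in place of $|\gamma'|$, and Section 5 applies as before.
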